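# Breather relaxation in the open DNLS chain: from dynamical freezing to an exact decay law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tall breather of mass $b$ on a thermal background, in a Discrete Nonlinear Schrödinger chain of $2N+1$ sites whose ends are coupled to Langevin reservoirs. Simulations of this setup have suggested a lifetime exponential in $b$. We prove that, for large $b$ and $2\le N\le c\,b^{2/3}/\log b$, the mass follows a deterministic curve with overwhelming probability. The relaxation time scale is $(2b)^{2N-1}/[4\gamma(2N-1)]$, where $\gamma$ is the coupling to the reservoirs. The law does not depend on the temperature, and no ergodic property of the background is assumed.

## 1 Introduction

A localized excitation that rotates much faster than its surroundings can hardly exchange energy with them. This explains why breathers live long. It does not say how long they live, because an adiabatic invariant can only bound a lifetime from below.

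For the Discrete Nonlinear Schrödinger (DNLS) equation, the question is reviewed by Iubini, Lepri, Livi, Politi and Politi [1], following Ref. [2]. A breather of mass $b$ is placed at the centre of a thermalized chain, whose ends are attached to Langevin reservoirs. For 31 sites, the measured lifetime is fitted by $\tau_b\approx e^{0.91b}$. A downward drift of the mass is expected there but not observed, and the decay is tentatively ascribed to rare jumps. The first orders of an adiabatic invariant were later computed for a model with unidirectional coupling [3]. The exponential law is still the accepted description of a breather far from noise sources [4].

The closest rigorous result is due to Eckmann and Wayne [5]. They obtain a power-law drift along the family of breathers, at zero temperature, for fixed length and weak damping, and for initial data extremely close to an exact breather. With thermal noise, the effective drift of a fast oscillator has been derived for chains of three or four sites [6–8]. Slow dissipation in damped rotor chains of any fixed length is treated in Ref. [9]. The idea that the rate is set by the small oscillation reaching the damped site comes from these works. Two-sided bounds on DNLS relaxation times were recently proved for a different dynamics, Brownian motion on the microcanonical surface [10].

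Here we determine the asymptotic lifetime, including its prefactor, in the setup of Ref. [1]. The background is fully nonlinear, the damping need not be small, and the length may grow with the mass. We know of no earlier upper bound on the lifetime of a DNLS breather on a thermal background.

The paper is organized as follows. Section 2 recalls the model and Section 3 states the relaxation law. Section 4 constructs the adiabatic invariant and determines the tail of the breather. Section 5 deals with the reservoirs, and Section 6 completes the proof. Open problems are listed in Section 7.

## 2 The open DNLS chain

The sites are $n=-N,\dots,N$, and

$$H=\sum_{n=-N}^{N}|z_n|^4+\sum_{n=-N}^{N-1}(\bar z_nz_{n+1}+z_n\bar z_{n+1}),\qquad K=H-\mu\sum_n|z_n|^2 .$$

The reservoirs have temperature $T>0$, chemical potential $\mu\in\mathbb R$ and coupling $\gamma>0$. They act as in Refs. [2, 11]:

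$$dz_n=i\frac{\partial H}{\partial\bar z_n}\,dt+\mathbf 1_{|n|=N}\Big[-\gamma\frac{\partial K}{\partial\bar z_n}\,dt+\sqrt{\gamma T}\,(dB_n'+i\,dB_n'')\Big].\tag{1}$$

Here $B_n',B_n''$ are independent standard Brownian motions. The Gibbs measure $e^{-K/T}dz$ is invariant.

The breather mass is $b(t)=|z_0(t)|^2$. We assume that $b\le b(0)\le b+1$ and that, for some constant $\Lambda>0$, the initial law has a density

$$\rho_0(z)\le\exp\Big(\Lambda b^{2/3}-\Lambda^{-1}\sum_{n\ne0}|z_n|^4\Big).\tag{2}$$

For $N\le b^{2/3}$ this covers the protocol of Ref. [1]: draw an equilibrium configuration, then overwrite $z_0$ with a random phase and a mass uniform in $[b,b+1]$. Indeed, $K\ge\frac12\sum|z_n|^4-CN$, and the partition function is at least $e^{-CN}$. The mass window may be as narrow as $e^{-b^{2/3}}$, and the initial temperature may differ from $T$.

As in Ref. [1], the lifetime is defined by a threshold. For a fixed $\kappa\in(0,1)$, put

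$$\tau_b=\inf\{t:\ b(t)\le\kappa b\}.$$

## 3 The relaxation law

**Theorem.** *Fix $T,\mu,\gamma,\kappa,\Lambda$. There are constants $c,C,b_0>0$ with the following property. Let $b\ge b_0$ and $2\le N\le c\,b^{2/3}/\log b$, and put*

$$t_b=\frac{(2b)^{2N-1}}{4\gamma(2N-1)} .$$

*With probability at least $1-e^{-b^{2/3}}$, the lifetime is finite and, for all $0\le t\le\tau_b$,*

$$\bigg|\Big(\frac{b(t)}{b}\Big)^{2N-1}-\Big(1-\frac t{t_b}\Big)\bigg|\le\frac{CN}{b^{2/3}},\qquad\sum_{n\ne0}|z_n(t)|^4\le Cb^{2/3}.\tag{3}$$

*In particular, on this event,*

$$\big|\tau_b/t_b-(1-\kappa^{2N-1})\big|\le CNb^{-2/3}.$$

The error tends to zero throughout the allowed range of $N$. The theorem has three consequences for the picture of Ref. [1].

* For each fixed $N\ge2$ the lifetime is a power of $b$, so the exponential law is not the asymptotic one. For the longest chains covered, $\log\tau_b$ is of order $b^{2/3}$, with matching upper and lower bounds.
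* The expected drift exists and accounts for the decay. At leading order it depends on neither $T$ nor $\mu$.
* Dimers play no role. They require a neighbouring mass of order $b$, whereas by (3) no background site exceeds $Cb^{1/3}$.

There is no conflict with the simulations. For $N=15$ and $\gamma=1$, the time $t_b$ drops below $e^{0.91b}$ only near $b\approx180$, far beyond the simulated masses.

The value of $t_b$ is easy to guess. The breather has frequency $2b$ and a tail $z_n\approx z_0(2b)^{-|n|}$. Each reservoir then absorbs energy at the rate $2\gamma b(2b)^{2-2N}$. Dividing by the frequency and counting both ends gives $\dot b=-2\gamma(2b)^{2-2N}$.

Two difficulties stand between this guess and a proof. First, the tail must survive the passage through thermal oscillations that are enormously larger. Second, the breather releases an energy of order $b^2$, and we must show that the background retains almost none of it. Equilibrium estimates do not apply directly, since the initial state has Gibbs weight about $e^{-b^2/T}$.

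## 4 The adiabatic invariant

### 4.1 Scales and notation

Put

$$h=b^{-1/3},\qquad\varepsilon=h^2,\qquad\nu=h\sqrt N .$$

Then $h\le\nu$, and $\nu^2=N\varepsilon\le c/\log b$ tends to zero. Passing to a frame rotating with frequency $\mu$ replaces $H$ by $K$ in (1). We rescale by $w_n=\sqrt h\,z_n$ and $s=t/h$, and write $w_0=\sqrt P e^{i\Theta}$, so that $b(t)/b=\varepsilon P$. From now on $w=(w_n)_{n\ne0}$. The rescaled Hamiltonian $\mathcal K=\varepsilon K$ is

$$\mathcal K=F(P)+\mathcal K_0(w)+2h\sqrt P\,\mathrm{Re}\big[e^{i\Theta}(\bar w_1+\bar w_{-1})\big],\qquad F(P)=P^2-\mu hP,$$

$$\mathcal K_0(w)=\sum_{n\ne0}(|w_n|^4-\mu h|w_n|^2)+h\sum_{n\ne-1,0}(\bar w_nw_{n+1}+\text{c.c.}).$$

The Poisson bracket is

$$\{f,f'\}=\partial_Pf\,\partial_\Theta f'-\partial_\Theta f\,\partial_Pf'+i\sum_{n\ne0}(\partial_{\bar w_n}f\,\partial_{w_n}f'-\partial_{w_n}f\,\partial_{\bar w_n}f').$$

At either end of the chain, let $\partial$ and $\bar\partial$ be the derivatives with respect to the end variable and its conjugate. Let $\sum_e$ denote the sum over the two ends. The generator of the process is $\mathcal L^+$, and its adjoint for the Gibbs measure is $\mathcal L^-$, where

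$$\mathcal L^\pm=\pm\{\mathcal K,\cdot\}+\gamma\sum_e\big(2\varepsilon T\,\partial\bar\partial-(\bar\partial\mathcal K)\partial-(\partial\mathcal K)\bar\partial\big).$$

We use complex canonical coordinates $(p,\theta,u,\bar u)$, with $u$ and $\bar u$ independent, and the norm $\max(h|p|,|\theta|,\|u\|_4,\|\bar u\|_4)$. Let $\mathcal D_r$ be the $r$-neighbourhood of the set

$$\kappa\le\varepsilon p\le2,\qquad\theta\in\mathbb R/2\pi\mathbb Z,\qquad u=\bar u=0 .$$

Conjugates and real parts of functions are extended holomorphically from real points. On $\mathcal D_r$ the frequency $\omega=F'(p)$ is of order $1/\varepsilon$. The function $\mathcal K-F$ is bounded uniformly in $N$, because $h\|u\|_2\|\bar u\|_2\le C\nu$.

Since $\|\cdot\|_4\le\|\cdot\|_{4/3}$, Cauchy's estimate is independent of the dimension. If $|f|\le1$ on $\mathcal D_r$, then on $\mathcal D_{r-\sigma}$ its differential and its Hamiltonian field have norm at most $1/\sigma$, and $|\partial_pf|\le h/\sigma$.

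We adopt the following conventions.

* $f=O(m)$ means that $f$ is holomorphic on $\mathcal D_r$ and $|f|\le C|m(p)|$. All our weights $m$ change by a bounded factor when $p$ changes by one. Hence $f=O(m)$ and $f'=O(m')$ give $\{f,f'\}=O(mm')$ on $\mathcal D_{r-1}$.
* We lower $r$ by one unit a bounded number of times without mention, and start high enough to end with $r\ge R+1$. The constant $R$ is fixed in Section 6. Other constants may depend on $R$, but never on $b$ or $N$.
* A term is *negligible* if it is $O(e^{-c_1/\varepsilon})$, with $c_1>0$ independent of $c$. For $c$ small, it stays negligible after multiplication by any of the finitely many factors $(Cb)^{kN}$ met below. Equality up to negligible terms is written $\simeq$.
* $\langle f\rangle$ is the average over $\theta$, and $\partial_\theta^{-1}f$ is the zero-mean primitive of $f-\langle f\rangle$.

### 4.2 Normal form

The first step is one-frequency averaging [12, 13], in the iterative form of Ref. [14]. We include the proof to check its uniformity in $N$.

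**Lemma 1.** *There is a real canonical change of variables $(p,\theta,u)\mapsto(P,\Theta,w)$, invertible on its image, such that*

$$P-p=O(\varepsilon),\qquad\|w-u\|_4=O(\varepsilon),\qquad\Theta-\theta=O(h\varepsilon),$$

$$\mathcal K\simeq F(p)+E(p,u,\bar u),\qquad E=\mathcal K_0(u)+O(\varepsilon),\qquad\partial_pE=O(h\varepsilon).$$

*Proof.* Suppose that the Hamiltonian is $F+\mathcal K_0+E_j+f_j$, with $E_j$ independent of $\theta$. Initially $E_0=0$ and $f_0$ is the coupling term, which has zero mean. Let $\Phi^t$ be the flow of $G_j=\omega^{-1}\partial_\theta^{-1}f_j$. In supremum norms, $\|G_j\|\le C\varepsilon\|f_j\|$.

Composition with $\Phi^1$ gives $E_{j+1}=E_j+\langle f_j\rangle$ and

$$f_{j+1}=\int_0^1\{G_j,\ \mathcal K_0+E_j+tf_j+(1-t)\langle f_j\rangle\}\circ\Phi^t\,dt .$$

If $C\varepsilon\|f_j\|\le\sigma^2$, this is defined after lowering the radius by $2\sigma$. The field of $\mathcal K_0$ is bounded on the original domain, so

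$$\|f_{j+1}\|\le\frac{C\varepsilon}{\sigma}\Big(1+\frac{\|E_j\|+\|f_j\|}{\sigma}\Big)\|f_j\| .$$

A first step with $\sigma=1/2$ gives $E_1=0$ and $f_1=O(\varepsilon)$. Afterwards take $\sigma=C_1\varepsilon$ with $C_1$ large. By induction, $\|E_j\|+\|f_j\|\le3\|f_1\|\le\sigma$ and $\|f_{j+1}\|\le\frac12\|f_j\|$. After $\lfloor1/(2\sigma)\rfloor$ steps the remainder is negligible.

Finally, $\sum_j\|G_j\|=O(\varepsilon)$. Cauchy's estimate with a unit margin bounds the total displacement as stated, and also bounds $\partial_p(E-\mathcal K_0)$. The inverse map is obtained by reversing the flows. ∎

From now on the physical variables $w_n$ are regarded as functions of the new ones. Put $X=\{E,\cdot\}$, so that $\{\mathcal K,\cdot\}\simeq\omega\partial_\theta+X$. The field $X$ commutes with $\partial_\theta$ and with multiplication by functions of $p$.

### 4.3 The tail of the breather

Define

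$$\delta_n(p)=\sqrt p\,(h/\omega)^n,\qquad\delta=\delta_N .$$

Since $h/\omega=(2b\varepsilon p-\mu)^{-1}$ and $N\ge2$, we have

$$|\delta_n|\ge(Cb)^{-N},\qquad\delta/\varepsilon=O(h^3),\qquad\delta'/\delta=O(\nu^2).\tag{4}$$

At either end, split the physical variable as $w_{\pm N}=U+Y$ with $U=\langle w_{\pm N}\rangle$. The next lemma shows that $Y$ is almost the tail that the breather would have in an empty chain.

**Lemma 2.** *There is a function $\ell=O(\varepsilon)$, independent of $\theta$, such that*

$$Y=\delta\big(e^{i\theta}+O(\nu^2)\big),\qquad XY=\delta\big(\ell e^{-i\theta}+O(\varepsilon\nu)\big).$$

*Proof.* We treat the right half of the chain. The equations of motion read

$$(\omega\partial_\theta+X)w_n\simeq i\,(2w_n^2\bar w_n-\mu hw_n+hw_{n-1}+hw_{n+1}),\qquad w_{N+1}=0 .$$

Differentiate in $\theta$ and write $\partial_\theta w_n=i\delta_na_n$. Let $\mathcal T=i\partial_\theta^{-1}$, which divides the harmonic $e^{ik\theta}$ by $k$. With $q_n=4w_n\bar w_n-\mu h$ and $\tilde q_n=2w_n^2$, we obtain for $1\le n\le N$

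$$a_n\simeq\mathcal Ta_{n-1}+(\mathcal Pa)_n,$$

$$(\mathcal Pa)_n=\mathcal T\big[\omega^{-1}(q_na_n-\tilde q_n\bar a_n+iXa_n)+(h/\omega)^2a_{n+1}\big].$$

Lemma 1 gives $a_0=e^{i\theta}+O(h\varepsilon)$ and $Xa_0=O(h\varepsilon)$. Putting $(\mathcal Gx)_n=\sum_{m=1}^n\mathcal T^{n-m}x_m$, the recursion becomes

$$a_n\simeq\mathcal T^na_0+(\mathcal G\mathcal Pa)_n.\tag{5}$$

*A linear estimate.* In terms of Fourier coefficients in $\theta$, let

$$\|x\|_{r,\lambda}=\max_{1\le n\le N}\ \lambda^{-n}\sup_{p,u,\bar u}\sum_k|\hat x_{n,k}|\,e^{r|k|}.$$

For $\lambda=1$ this is equivalent to the supremum norm, up to a unit loss in $r$. The operator $\mathcal T$ has norm at most one. For $1<\lambda\le1/\varepsilon$ and $\sigma\le1$,

$$\|\mathcal Gx\|_{r,\lambda}\le\frac\lambda{\lambda-1}\|x\|_{r,\lambda},\qquad\|\mathcal Px\|_{r-\sigma,\lambda}\le\frac{C\varepsilon}\sigma\|x\|_{r,\lambda}.$$

To estimate the $j$-th iterate, choose $\lambda=1+j/N$ and $\sigma=1/j$. Since $\lambda^N\le e^j$,

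$$\|(\mathcal G\mathcal P)^jx\|_{r-1,1}\le\big(C\varepsilon(N+j)\big)^j\|x\|_{r,1}.$$

For a small constant $c_2$ and $j\le j_*=\lfloor c_2/\varepsilon\rfloor$, we have $C\varepsilon(N+j)\le1/2$. The sum of these bounds over $1\le j\le j_*$ is therefore $O(N\varepsilon)$. Iterating $j_*$ times proves the implication

$$x\simeq y+\mathcal G\mathcal Px,\quad\|x\|\le(Cb)^N\quad\Longrightarrow\quad x\simeq y+O(\nu^2\|y\|).\tag{6}$$

The a priori bound holds for $a$ and for $Xa$ by (4). Applying (6) to (5) gives

$$a_n=e^{i\theta}+O(\nu^2),\qquad1\le n\le N .$$

*The slow derivative.* Applying $X$ to (5) gives $Xa\simeq y+\mathcal G\mathcal P(Xa)$, where

$$y_n=\mathcal T^nXa_0+\omega^{-1}\sum_{m=1}^n\mathcal T^{n-m+1}\big[(Xq_m)a_m-(X\tilde q_m)\bar a_m\big].$$

By Lemma 1,

$$Xq_m=4\{\mathcal K_0,u_m\bar u_m\}+O(\varepsilon),\qquad X\tilde q_m=2\{\mathcal K_0,u_m^2\}+O(\varepsilon).$$

The errors add up to $O(\nu^2)$, and the two brackets do not depend on $\theta$. The on-site part of $\mathcal K_0$ commutes with $u_m\bar u_m$. Hölder's inequality then gives, at every point,

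$$\sum_m|\{\mathcal K_0,u_m\bar u_m\}|\le Ch\sqrt N=C\nu,\qquad\sum_m|\{\mathcal K_0,u_m^2\}|\le C .$$

Hence $y_n=\ell_ne^{-i\theta}+O(\varepsilon\nu)$, with $\ell_n=O(\varepsilon)$ independent of $\theta$. By (6), $Xa_N$ has the same form. The lemma follows from $Y=\delta\,\mathcal Ta_N$. ∎

## 5 Coupling to the reservoirs

### 5.1 Splitting of the generator

At each end $\bar\partial=i\{U+Y,\cdot\}$. Define

$$\bar D=i\{U,\cdot\},\qquad D=-i\{\bar U,\cdot\},\qquad B=\bar DE,\qquad v=\bar\partial F=-i\omega\,\partial_\theta Y .$$

The fields $D,\bar D$ commute with $\partial_\theta$ and have no $p$ component. The differences $\partial-D$ and $\bar\partial-\bar D$ are fields of size $O(\delta)$. The function $v$ has zero mean, and $v=\omega\delta(e^{i\theta}+O(\nu^2))$ by Lemma 2.

Since $\bar\partial\mathcal K\simeq v+\bar\partial E$, we can write

$$\mathcal L^\pm\simeq\pm\omega\partial_\theta+\mathcal M^\pm+\mathcal N-\mathcal V,\tag{7}$$

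where

$$\mathcal M^\pm=\pm X+\gamma\sum_e\big(\varepsilon T(D\bar D+\bar DD)-BD-\bar B\bar D\big),\qquad\mathcal V=\gamma\sum_e(v\partial+\bar v\bar\partial).$$

The operator $\mathcal N$ collects the terms containing $\partial-D$ or $\bar\partial-\bar D$. It has order two and maps $O(m)$ to $O(\delta m)$. The field $\mathcal V$ maps $O(m)$ to $O(\delta m/\varepsilon)$.

Oscillating terms are removed by correctors, as in Refs. [6–8]. Here we need a number of orders that grows with $b$.

**Lemma 3.** *Let $f=O(m)$ have zero mean, with $m=O(1)$. For a small constant $c_3$, the function*

$$\chi=\sum_{0\le j<c_3/\varepsilon}(\mp\omega^{-1}\partial_\theta^{-1})^{j+1}(\mathcal M^\pm)^jf$$

*satisfies $(\pm\omega\partial_\theta+\mathcal M^\pm)\chi\simeq-f$. For each fixed $k\ge0$, the terms with $j\ge k$ add up to $O(\varepsilon^{k+1}m)$.*

*Proof.* The operators $\mathcal M^\pm$ commute with $\partial_\theta$ and treat $p$ as a parameter. With a loss $\sigma$ in the radius, their norm is at most $C(\sigma^{-1}+\varepsilon\sigma^{-2})$. Taking $\sigma=1/j$ bounds the $j$-th term by $C\varepsilon(C\varepsilon j)^j|m|$, and $C\varepsilon j\le1/2$ for small $c_3$. The sum telescopes in the equation and leaves a negligible term. ∎

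The main oscillating term will be

$$g=2\gamma\sum_e\mathrm{Re}\,(\varepsilon T\,Dv-\bar vB)=O(\delta/\varepsilon),\qquad\langle g\rangle=0 .$$

### 5.2 The drift

**Lemma 4.** *There is a real function $J=p+O(\varepsilon\delta)$ such that*

$$\mathcal L^+J=-4\gamma\omega\delta^2\big(1+O(\nu^2)\big),\qquad\bar\partial J=O(\delta).$$

*Proof.* We have $\bar\partial p=v/\omega$. Therefore $\mathcal Np=g/\omega+O(\delta^2)$ and

$$\mathcal Vp=\frac{2\gamma}\omega\sum_ev\bar v=4\gamma\omega\delta^2\big(1+O(\nu^2)\big).$$

Lemma 3 gives $\chi_0=O(\varepsilon\delta)$ with $(\omega\partial_\theta+\mathcal M^+)\chi_0\simeq-g/\omega$. Moreover $(\mathcal N-\mathcal V)\chi_0=O(\delta^2)$. Put $J=p+\chi_0$, and use (7) together with $\delta^2=O(\varepsilon\omega\delta^2)$. ∎

### 5.3 Absence of heating

We now construct a density that is almost stationary and carries no Gibbs penalty for the breather. It has the form $e^{-(\mathcal K-\varphi)/\varepsilon T}$, with $\varphi$ close to $F$. Define

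$$\mathcal Q(\varphi)=\mathcal L^-\varphi+2\gamma\sum_e\partial\varphi\,\bar\partial\varphi,\qquad\text{so that}\qquad\mathcal L^-e^{\varphi/\varepsilon T}=\frac{\mathcal Q(\varphi)}{\varepsilon T}\,e^{\varphi/\varepsilon T}.$$

The individual second-order terms of $\mathcal Q(F)$ are as large as $\delta^2/\varepsilon^2$. We need their sum to be bounded above by $o(\delta^2)$.

**Lemma 5.** *There is a real function $\varphi=F+O(\delta)$ such that, at real points,*

$$\mathcal Q(\varphi)\le\eta\,\delta^2,\qquad\eta=C(\nu+h^{1/5}).$$

*Proof.* We have $\mathcal VF=2\gamma\sum_ev\bar v$, so the largest terms cancel. By (7),

$$\mathcal Q(F+\chi)\simeq\mathcal NF+(-\omega\partial_\theta+\mathcal M^-)\chi+(\mathcal N+\mathcal V)\chi+2\gamma\sum_e\partial\chi\,\bar\partial\chi.\tag{8}$$

*Step 1: the term $\mathcal NF$.* Since $\bar\partial E=B-iXY$,

$$\mathcal NF-g=2\gamma\sum_e\mathrm{Re}\big[\varepsilon T(\partial-D)v+i\bar v\,XY\big].$$

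Here $(\partial-D)v=-i\{\bar Y,v\}$. The leading parts of $\bar Y$ and $v$ depend only on $p$ and $\theta$, and their logarithmic $p$-derivatives are $O(\nu^2)$. So the first term is $O(\nu^2\delta^2)$. By Lemma 2, the second term is a multiple of $e^{-2i\theta}$ of size $O(\delta^2)$, plus $O(\nu\delta^2)$. Thus

$$\mathcal NF-g=O(\delta^2),\qquad\langle\mathcal NF-g\rangle=O(\nu\delta^2).\tag{9}$$

*Step 2: two identities at the ends.* Label the four derivatives $\partial,\bar\partial$ at the two ends as $\partial_i$. Let $D_i$ be the corresponding fields $D,\bar D$, and put $v_i=\partial_iF$. We claim that

$$[D_i,D_j]=O(\delta^2),\qquad D_iv_j=O(\delta).\tag{10}$$

The brackets between the physical variables $w_{\pm N},\bar w_{\pm N}$ are constant. Averaging them over $\theta$ shows that the brackets between the functions $U,\bar U$ are constant up to $O(\delta^2)$. This proves the first claim.

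Next, $\partial_iv_j\simeq\partial_i\partial_j\mathcal K-\partial_i\partial_jE$. The first term is a polynomial in the end variables, and the second is $D_iD_jE+O(\delta)$. Both are therefore independent of $\theta$ up to $O(\delta)$. On the other hand, $\partial_iv_j=D_iv_j+O(\delta^2/\varepsilon)$ and $\langle D_iv_j\rangle=0$. Subtracting means and using (4) proves the second claim.

*Step 3: the first corrector.* Let $\Pi$ be the subspace $u_{\pm N}=\bar u_{\pm N}=0$. Write $f=O_3(m)$ if $f$ is the sum of an $O(m)$ function vanishing to third order on $\Pi$ and an $O(hm)$ function. By Lemma 1, at each end,

$$B=2u_{\pm N}^2\bar u_{\pm N}+O(h)=O_3(1).\tag{11}$$

Up to terms of size $h$, the operator $\mathcal M^-$ is a vector field tangent to $\Pi$. It therefore preserves the class $O_3(m)$.

Let $\chi_1$ be given by Lemma 3 with the lower sign and $f=g$. By (10) and (11), $g=O_3(\delta/\varepsilon)$, and the part of $g$ containing $Dv$ is $O(\varepsilon\delta)$. The series for $\chi_1$ then gives

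$$\chi_1=\chi_*+O_3(\varepsilon\delta),\qquad\chi_*=-\sum_j\xi_jD_jE=O_3(\delta).$$

The coefficient $\xi_j$ is $\gamma\omega^{-1}\partial_\theta^{-1}v$ when $D_j=D$, and its conjugate when $D_j=\bar D$. In particular $\xi_j=O(\delta)$ and, by (10), $D_i\xi_j=O(\varepsilon\delta)$.

Consider the terms in (8) with $\chi=\chi_1$. Each of

$$\mathcal N\chi_1,\qquad\partial\chi_1\,\bar\partial\chi_1,\qquad\mathcal V(\chi_1-\chi_*)$$

is $O(\delta^2)$. Each is $O(h\delta^2)$ on $\Pi$, since it involves at most two derivatives of an $O_3$ function.

Only $\mathcal V\chi_*$ remains. As $\mathcal V=\omega\sum_i(\partial_\theta\xi_i)\partial_i$, we have

$$\mathcal V\chi_*=-\omega\sum_{i,j}(\partial_\theta\xi_i)\,\xi_j\,D_iD_jE-\omega\sum_{i,j}(\partial_\theta\xi_i)(D_i\xi_j)\,D_jE+O(\delta^3/\varepsilon).$$

The matrix $\langle(\partial_\theta\xi_i)\xi_j\rangle$ is antisymmetric. The mean of the first sum thus involves only commutators, and it is $O(\delta^4/\varepsilon)$ by (10). The second sum is $O_3(\delta^2)$.

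Put $\Gamma=\mathcal Q(F+\chi_1)$. Together with (4) and (9), these estimates show that $\Gamma=O(\delta^2/\varepsilon)$, that $\langle\Gamma\rangle=O(\delta^2)$, and that $\langle\Gamma\rangle=O(\nu\delta^2)$ on $\Pi$. By the mean value theorem, at real points,

$$\langle\Gamma\rangle\le C\delta^2\big(\nu+|u_N|+|u_{-N}|\big).\tag{12}$$

*Step 4: use of the friction.* Let $\chi_2=O(\delta^2)$ be given by Lemma 3 with the lower sign and $f=\Gamma-\langle\Gamma\rangle$. Put

$$\chi_3=h^{-1}\delta^2E,\qquad\varphi=F+\chi_1+\chi_2+\chi_3 .$$

In the last two terms of (8), the function $\chi_2+\chi_3$ contributes $O(\delta^3/\varepsilon h)=O(h^2\delta^2)$. Moreover $\mathcal M^-E=-2\gamma\sum_eB\bar B+O(\varepsilon)$. Hence

$$\mathcal Q(\varphi)=\langle\Gamma\rangle-\frac{2\gamma\delta^2}h\sum_eB\bar B+O(h\delta^2).$$

At real points, (11) gives $|B|^2\ge2|u_{\pm N}|^6-Ch^2$. The lemma follows from (12) and

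$$\max_{x\ge0}\,(Cx-4\gamma x^6/h)=O(h^{1/5}).\qquad∎$$

## 6 Proof of the relaxation law

Let $s_b=t_b/h$. Taking $c\le1$ ensures $s_b\le e^{3/\varepsilon}$ for large $b$. Define the bounded region

$$\mathcal U=\big\{\kappa<\varepsilon P<2^{1/(2N-1)},\ \|w\|_4<R\big\}.$$

Lemmas 1–5 apply on a neighbourhood of its closure. Let $S$ be the smaller of $2s_b$ and the exit time from $\mathcal U$. We exclude four unlikely events.

**The initial state.** We have $\|w\|_4^4=\varepsilon\sum_{n\ne0}|z_n|^4$ and $N=o(1/\varepsilon)$. By (2) there is $R_0$, depending only on $\Lambda$, such that

$$\mathcal A_1=\{\|w(0)\|_4^4\le R_0\}$$

fails with probability at most $e^{-2/\varepsilon}$. We require $R^4>2R_0$.

**The mass.** Put $y=(\varepsilon J)^{2N-1}$. On $\mathcal U$, the derivative $y'=dy/dJ$ is $O(N\varepsilon)$, and

$$y=(\varepsilon P)^{2N-1}+O(\nu^2),\qquad4\gamma\omega\delta^2y'=\frac{1+O(\nu^2)}{s_b}.$$

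The last identity follows from $\omega\delta^2=hp\,(2b\varepsilon p-\mu)^{1-2N}$.

The quadratic variation of $J$ grows at the rate $4\gamma\varepsilon T\sum_e|\bar\partial J|^2=O(\varepsilon\delta^2)$. By Itô's formula and Lemma 4, $y$ has drift $-(1+O(\nu^2))/s_b$. Its martingale part has quadratic variation at most $CN\varepsilon^3$ up to time $S$.

By the exponential martingale inequality, the martingale part exceeds $C'N\varepsilon$ with probability at most $2e^{-2/\varepsilon}$, if $C'$ is large. Since $y(0)=1+O(\nu^2)$, on the complementary event $\mathcal A_2$ we have

$$\big|(\varepsilon P(s))^{2N-1}-1+s/s_b\big|\le C\nu^2,\qquad0\le s\le S.\tag{13}$$

This rules out both $S=2s_b$ and an exit through the upper bound on $P$.

**The accumulated coupling.** On $\mathcal U$, Lemma 4 gives $\mathcal L^+J/J=-(8\gamma+o(1))\delta^2$. Therefore

$$J^{1/\varepsilon}\exp\Big(\frac{6\gamma}\varepsilon\int_0^s\delta^2\,ds'\Big)$$

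is a supermartingale up to time $S$. Since $J(0)/J(S)\le2/\kappa$, Markov's inequality shows that

$$\mathcal A_3=\Big\{\int_0^S\delta^2\,ds\le\frac{2+\log(2/\kappa)}{6\gamma}\Big\}$$

fails with probability at most $e^{-2/\varepsilon}$.

**The background.** With $\varphi$ and $\eta$ from Lemma 5, put

$$f=e^{\varphi/\varepsilon T},\qquad\rho=fe^{-K/T},\qquad Z_s=\exp\Big(-\frac\eta{\varepsilon T}\int_0^s\delta^2\,ds'\Big).$$

Since $\eta\to0$, we have $Z_S\ge e^{-o(1/\varepsilon)}$ on $\mathcal A_3$. By Lemma 1, on $\mathcal U$,

$$\rho=\exp\Big(-T^{-1}\sum_{n\ne0}|z_n|^4+o(1/\varepsilon)\Big).\tag{14}$$

The time reversal of the stationary $\mathcal L^+$ diffusion is the stationary $\mathcal L^-$ diffusion [15]. We use this only for paths inside $\mathcal U$, so the coefficients may be made Lipschitz by modifying $K$ far away. By Lemma 5, $Z_sf(z(s))$ is a supermartingale for the $\mathcal L^-$ diffusion until it leaves $\mathcal U$. Hence, for any measurable $A\subset\mathcal U$ and $s<2s_b$,

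$$\int_{\mathcal U}\rho(z)\,\mathbb E^+_z\big[Z_s;\ z(s)\in A,\ s<S\big]\,dz=\int_Ae^{-K(z)/T}\,\mathbb E^-_z\big[Z_sf(z(s));\ s<S\big]\,dz\le\int_A\rho\,dz.\tag{15}$$

Take $A=\mathcal U\cap\{\|w\|_4^4\ge R^4/2\}$. By (2) and (14),

$$\sup_{\mathcal A_1}\frac{\rho_0}\rho\le e^{(\Lambda+R_0/T+o(1))/\varepsilon},\qquad\int_A\rho\,dz\le e^{-(R^4/4T-o(1))/\varepsilon}.$$

Let $\psi\in[0,1]$ be a smooth function of $\|w\|_4^4$ that vanishes below $R^4/2$ and equals one at $R^4$. On $\mathcal U$ we have $|\mathcal L^+\psi|\le C\mathbf 1_A$. Dynkin's formula for $Z_s\psi$, together with (15), gives

$$\mathbb E\big[Z_S\,\psi(z(S));\ \mathcal A_1\big]\le2Cs_b\,\sup_{\mathcal A_1}\frac{\rho_0}\rho\int_A\rho\,dz .$$

Consequently,

$$\mathbb P\big(\|w(S)\|_4=R,\ \mathcal A_1\cap\mathcal A_3\big)\le\exp\Big[\frac1\varepsilon\Big(3+\Lambda+\frac{R_0}T-\frac{R^4}{4T}+o(1)\Big)\Big].$$

Only the $o(1)$ term hides a dependence on $R$. We fix $R$ so large that this probability is at most $e^{-2/\varepsilon}$ for large $b$. We then fix $c$, and finally $b_0$.

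Outside an event of probability $5e^{-2/\varepsilon}\le e^{-b^{2/3}}$, the process therefore leaves $\mathcal U$ through $\varepsilon P=\kappa$, so that $\tau_b=hS$. The bounds (3) are (13) and $\|w\|_4\le R$, written in the original variables. ∎

## 7 Overview and open problems

In a thermostatted DNLS chain, a sufficiently tall breather relaxes by leaking through its own tail into the reservoirs. The thermal background changes the rate only by a relative amount $O(Nb^{-2/3})$, and no hot spot forms in it during the decay. The leading asymptotics of the lifetime is thus known in the setup of Ref. [1], for every fixed $N\ge2$ and for lengths up to order $b^{2/3}/\log b$.

Several questions remain.

* For longer chains, the leakage becomes smaller than our bound on the remainder in Lemma 1. Direct exchange with the bulk may then dominate. An upper bound on the lifetime in that regime, and in particular in the infinite chain, remains open.
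* We follow the mass down to any fixed fraction of its initial value, but not to the final merging with the background.
* The constants are not uniform as $T\to\infty$, and our argument uses a common temperature for the two reservoirs.
* We have not estimated $b_0$. The theorem does not describe the moderate masses reached by simulations, where the lifetime was found to be independent of the length for $N\ge9$ [2].

## References

1. S. Iubini, S. Lepri, R. Livi, A. Politi, P. Politi, *Nonequilibrium phenomena in nonlinear lattices: from slow relaxation to anomalous transport*, arXiv:1911.06017.
2. S. Iubini, L. Chirondojan, G.-L. Oppo, A. Politi, P. Politi, *Dynamical freezing of relaxation to equilibrium*, Phys. Rev. Lett. 122, 084102 (2019).
3. A. Politi, P. Politi, S. Iubini, *Frozen dynamics of a breather induced by an adiabatic invariant*, J. Stat. Mech. (2022), arXiv:2201.02529.
4. D. Das, A. Gambassi, S. Iubini, S. Lepri, *Dephasing-induced relaxation in tight-binding chains with linear and nonlinear defects*, arXiv:2602.22878.
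5. J.-P. Eckmann, C. E. Wayne, *Decay of Hamiltonian breathers under dissipation*, Commun. Math. Phys. 380, 71 (2020).
6. M. Hairer, J. C. Mattingly, *Slow energy dissipation in anharmonic oscillator chains*, Commun. Pure Appl. Math. 62, 999 (2009).
7. N. Cuneo, J.-P. Eckmann, C. Poquet, *Non-equilibrium steady state and subgeometric ergodicity for a chain of three coupled rotors*, Nonlinearity 28, 2397 (2015).
8. N. Cuneo, J.-P. Eckmann, *Non-equilibrium steady states for chains of four rotors*, Commun. Math. Phys. 345, 185 (2016).
9. N. Cuneo, J.-P. Eckmann, C. E. Wayne, *Energy dissipation in Hamiltonian chains of rotators*, Nonlinearity 30, R81 (2017).
10. C. Arezzo, A. Scardicchio, *An entropic barrier to equilibration in the discrete nonlinear Schrödinger equation: rigorous bounds for the microcanonical Brownian motion*, arXiv:2611.02025.
11. S. Iubini, S. Lepri, R. Livi, A. Politi, *Off-equilibrium Langevin dynamics of the discrete nonlinear Schrödinger chain*, J. Stat. Mech. P08017 (2013).
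12. A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48, 133 (1984).
13. G. Benettin, L. Galgani, A. Giorgilli, *Realization of holonomic constraints and freezing of high frequency degrees of freedom in the light of classical perturbation theory, Part I*, Commun. Math. Phys. 113, 87 (1987).
14. J. Pöschel, *Nekhoroshev estimates for quasi-convex Hamiltonian systems*, Math. Z. 213, 187 (1993).
15. U. G. Haussmann, E. Pardoux, *Time reversal of diffusions*, Ann. Probab. 14, 1188 (1986).
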